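# The Privacy of Order-Invariant Cardinality Estimators Follows from Linearity of Expectation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the privacy of distinct counting sketches with a secret hash function. Dickens, Thaler and Ting showed that a hash-based, order-invariant sketch is $\epsilon$-differentially private if (a) a new item changes it with probability less than $1-e^{-\epsilon}$, and (b) the stream has more than $k_{\max}/(1-e^{-\epsilon})$ distinct items. Here $k_{\max}$ bounds the number of items whose removal changes the sketch. We prove this theorem, with the same constants, by one application of linearity of expectation. The same inequality gives approximate privacy for unmodified sketches, with exponentially small $\delta$. A bitmap example shows that neither constant can be improved.

## 1 Introduction

A cardinality estimator summarizes a stream in little space and reports approximately how many distinct items it contains. The Flajolet–Martin sketch [9], HyperLogLog [8] and Bottom-$k$ [1] all do this by hashing the items and retaining a small amount of information about the hash values.

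If the hash function is secret, its randomness can also protect the items. Dickens, Thaler and Ting [5, Theorem 2.4] established this for all order-invariant sketches at once. Their argument selects the first item whose removal leaves the sketch unchanged. It decomposes the likelihood ratio according to the index of that item, conditions on the number of items whose removal does change the sketch, and evaluates a sum of ratios of binomial coefficients.

We show that these steps can all be dropped. Instead of selecting one item that leaves the sketch unchanged, we *count* such items. The expected count can be written down in two ways, and comparing them gives both directions of the privacy guarantee. The whole proof is Appendix A.1, and it uses no outside result.

The shorter argument has two further benefits. It allows equality in both hypotheses, which is the case produced by down-sampling at rate exactly $1-e^{-\epsilon}$. It also avoids an off-by-one error in an intermediate formula of [5], described in Section 3. The statement of their main theorem is unaffected by that error.

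### 1.1 Related work

Desfontaines, Lochbihler and Basin [4] showed that accurate cardinality estimators are not private against an adversary who knows the hash function. Hehir, Ting and Cormode [12] obtain private, mergeable sketches with a public hash function by adding noise. With a secret hash function, Choi et al. [3] and Smith, Song and Thakurta [13] proved privacy for particular sketches.

The closest work is [5], which contains the only earlier proof of the general theorem that we know. The theorem, its two parameters, and the idea of combining symmetry with an item whose removal changes nothing are all due to that paper. So are the down-sampling and phantom-item constructions and the bound on $k_{\max}$ in Section 2.2.

The counting device is classical. It underlies Efron's identity for random convex hulls [7] and the sampling lemma of Gärtner and Welzl [11] (see also [2, Lemma 2.1]). In our notation, these results say that the probability that an $n$th item changes the sketch equals $\mathbb E[K]/n$. That is an average over states, whereas privacy concerns each state separately. Our observation is that the same count, restricted to a single state, bounds the likelihood ratio. The tail bound in Theorem 2.3 has the familiar form of a sample compression bound [10], and we claim no novelty for it as a tail bound.

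### 1.2 Preliminaries

The *cardinality* of a stream is its number of distinct items. Two streams are *neighbors* if they differ by inserting, deleting or replacing one record. The cardinalities of neighbors differ by at most one.

**Definition 1.1 (Differential privacy [6]).** A randomized algorithm $S$ is $(\epsilon,\delta)$-DP on a pair of streams $\mathcal D,\mathcal D'$ if, for every set $A$ of outputs,
$$\Pr(S(\mathcal D)\in A)\le e^{\epsilon}\Pr(S(\mathcal D')\in A)+\delta,$$
and the same holds with the streams exchanged. When $\delta=0$ we write $\epsilon$-DP.

**Definition 1.2 (Hash-based, order-invariant sketches [5]).** A secret hash function $h$ gives the items independent, identically distributed values. A sketch starts in a fixed state and, on reading $x$, replaces its state $s$ by $\mathrm{add}(s,h(x))$. It is *order-invariant* if its final state depends only on the set of hash values it has read.

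We may therefore treat a stream as a set $\mathcal D$. We write $S(\mathcal D)$ for its sketch and $\mathcal D_{-i}$ for $\mathcal D\setminus\{i\}$. All probabilities are over $h$. We take the state space $\Omega$ to be countable, as it is for every sketch of bounded size. Appendix A.1 also covers real-valued states.

## 2 Counting Removable Items Proves Privacy

Since the hash values are i.i.d., the distribution of $S(\mathcal D)$ depends only on $n=|\mathcal D|$. Write
$$P_n(s):=\Pr(S(\mathcal D)=s).$$
Neighbors of equal cardinality have identically distributed sketches, so it suffices to compare $P_n$ with $P_{n-1}$.

**Overview of the guarantees.** We use the two parameters of [5]. The first measures the effect of a removal. Let
$$K:=\bigl|\{i\in\mathcal D: S(\mathcal D_{-i})\ne S(\mathcal D)\}\bigr|,$$
and let $k_{\max}$ be an integer such that $K\le k_{\max}$ for all $\mathcal D$ and $h$. We assume $k_{\max}\geq 1$, since only a constant sketch has $K\equiv0$.

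The second measures the effect of an insertion. For a fresh hash value $H$, let $\pi(s):=\Pr(\mathrm{add}(s,H)\ne s)$. Because $h(i)$ is independent of $S(\mathcal D_{-i})$, for every $i\in\mathcal D$ we have
$$\pi(s)=\Pr\bigl(S(\mathcal D)\ne S(\mathcal D_{-i})\mid S(\mathcal D_{-i})=s\bigr)\tag{1}$$
whenever $P_{n-1}(s)>0$. Equation (1) is the definition used in [5]. Given $\epsilon>0$, put
$$\pi_0:=1-e^{-\epsilon},\qquad n_0:=k_{\max}/\pi_0 .$$

**Overview of the proof.** Fix a state $s$, and count the items $i$ for which $S(\mathcal D)$ and $S(\mathcal D_{-i})$ both equal $s$. Each item is counted with probability $(1-\pi(s))P_{n-1}(s)$. On the other hand, the count is at least $n-k_{\max}$ when $S(\mathcal D)=s$, and is zero otherwise. This gives the following lemma.

**Lemma 2.1.** For every $n\ge1$ and $s\in\Omega$,
$$\Bigl(1-\frac{k_{\max}}{n}\Bigr)P_n(s)\;\le\;(1-\pi(s))\,P_{n-1}(s)\;\le\;P_n(s).\tag{2}$$

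The two hypotheses of the main theorem say exactly that the two factors in (2) are at least $e^{-\epsilon}$.

**Theorem 2.2 (Main theorem; [5, Theorem 2.4]).** Consider a hash-based, order-invariant sketch with $\pi(s)\le\pi_0$ for all $s$. If $n\ge n_0$, then
$$e^{-\epsilon}P_{n-1}(s)\le P_n(s)\le e^{\epsilon}P_{n-1}(s)\qquad\text{for all }s\in\Omega.\tag{3}$$
Hence the sketch is $\epsilon$-DP on any stream of cardinality at least $n_0$ and any neighbor of that stream. Under the strict hypotheses $\sup_s\pi(s)<\pi_0$ and $n>n_0$ of [5], both inequalities in (3) are strict unless $P_n(s)=P_{n-1}(s)=0$.

### 2.1 Approximate Privacy for Unmodified Sketches

An unmodified sketch usually has some states with $\pi(s)>\pi_0$. Let $\Omega'$ be the set of these states, and let $\delta_m:=\sum_{s\in\Omega'}P_m(s)$. Lemma 2.1 shows that $\Omega'$ is the only obstacle to privacy, and also that it is unlikely.

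**Theorem 2.3.** If $n\ge n_0$, every hash-based, order-invariant sketch is $(\epsilon,\delta_{n-1})$-DP on streams of cardinalities $n-1$ and $n$. Moreover,
$$\delta_m\le\binom{m}{k_{\max}}e^{-\epsilon(m-k_{\max})}\qquad\text{for all }m\ge k_{\max}.$$

The first assertion is [5, Theorem 2.5], with $\delta$ evaluated on the smaller stream. The second gives exponential decay for the whole class, which [5] establishes one sketch at a time.

### 2.2 Pure Privacy by Down-Sampling

Every sketch of bounded size can be made to satisfy Theorem 2.2. First, its parameter $k_{\max}$ is finite.

**Lemma 2.4 ([5, Lemma A.1]).** If the state is stored in $b$ bits, one may take $k_{\max}=b$.

Next, *down-sample* the stream: use a second, independent secret hash to keep each item with probability $\pi_0$, and pass only the kept items to the sketch. To handle small streams, add $v$ fixed *phantom items* from outside the data universe, down-sampled like all other items.

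**Corollary 2.5 (cf. [5, Corollary 2.7]).** After down-sampling, any hash-based, order-invariant sketch is $\epsilon$-DP on any stream of cardinality at least $n_0$ and any of its neighbors. With $v\ge n_0-1$ phantom items, it is $\epsilon$-DP on all neighboring streams.

## 3 Examples and Sharpness

**Standard sketches.** Suppose that removing an item changes the sketch. In a bitmap of $k$ bits, the item must be the only one to set some bit. In HyperLogLog with $k$ registers, it must be the only one to attain the maximum in its register. In Bottom-$k$, it must be the only one to have one of the $k$ stored hash values. So $k_{\max}=k$ is valid in each case.

**A sampled bitmap.** Let $B_{k,p}$ be a bitmap of $k$ bits in which each item sets one uniformly random bit with probability $p\in(0,1)$, and otherwise does nothing. It has $k_{\max}=k$ and $\sup_s\pi(s)=p$. This family shows that both constants in Theorem 2.2 are optimal.

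**Theorem 3.1.** Fix $\epsilon>0$ and $k,n\ge1$. The sketch $B_{k,p}$ fails to be $\epsilon$-DP on streams of cardinalities $n-1$ and $n$ in each of these cases:

1. $p>\pi_0$;
2. $n<k/\pi_0$ and $p$ is sufficiently small.

**Comparison with the earlier formulas.** Lemmas 2.1 and 2.2 of [5], as printed, imply
$$\frac{P_n(s)}{P_{n-1}(s)}\le\frac{n+1}{n+1-k_{\max}}.$$
For $B_{1,p}$ with $n=2$ and $s=1$, the right side is $3/2$. The left side is $(1-(1-p)^2)/p=2-p$, which is larger when $p<1/2$. The correct bound, from (2), is $n/(n-k_{\max})$ for $n>k_{\max}$. The threshold $n_0$ stated in their theorem is right. The threshold $n_0-1$ reached at the end of their proof must be read as applying to the smaller stream.

Evaluating $\delta$ on the smaller stream also matters. For $B_{1,0.9}$ and $\epsilon=\ln2$, we have $\Omega'=\{0\}$ and $P_{n-1}(0)-e^{\epsilon}P_n(0)=8\delta_n$. Thus $\delta_n$ cannot replace $\delta_{n-1}$ in Theorem 2.3.

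## 4 Conclusion

We have derived the main theorem of Dickens, Thaler and Ting, with optimal constants, from the expected number of items whose removal leaves a given state unchanged. The same count gives the guarantees for unmodified and down-sampled sketches. We have not revisited the utility analysis or the merge-based construction of [5], neither of which is part of that theorem.

## A Proofs for Section 2

### A.1 The Main Theorem

**Proof of Lemma 2.1.** Let $|\mathcal D|=n$, and let $X$ be the number of $i\in\mathcal D$ with $S(\mathcal D_{-i})=S(\mathcal D)=s$. By (1), each $i$ is counted with probability $(1-\pi(s))P_{n-1}(s)$, so
$$\mathbb E X=n\,(1-\pi(s))\,P_{n-1}(s).$$
If $S(\mathcal D)=s$, then $X=n-K$ lies between $n-k_{\max}$ and $n$. Otherwise $X=0$. Therefore
$$(n-k_{\max})P_n(s)\le\mathbb EX\le nP_n(s).$$
Dividing by $n$ gives (2). ∎

**Proof of Theorem 2.2.** The hypotheses give $1-k_{\max}/n\ge e^{-\epsilon}$ and $1-\pi(s)\ge e^{-\epsilon}$. By (2),
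$$e^{-\epsilon}P_n(s)\le\Bigl(1-\frac{k_{\max}}n\Bigr)P_n(s)\le P_{n-1}(s),$$
$$e^{-\epsilon}P_{n-1}(s)\le(1-\pi(s))P_{n-1}(s)\le P_n(s).$$
This is (3). Summing over $s\in A$ gives $\epsilon$-DP, since two neighbors either have equal cardinality or have cardinalities $n-1$ and $n$, where $n\ge n_0$.

If $P_n(s)$ and $P_{n-1}(s)$ are not both zero, then both are positive by (3). Strict hypotheses then make the first inequality in each line strict. ∎

**Remarks.** The bound on $\pi(s)$ is needed only when $P_{n-1}(s)>0$, that is, when the conditional probability (1) is defined.

For real-valued states, replace "$=s$" by "$\in A$" in the definition of $X$, with $A$ measurable. Then $\mathbb EX/n$ lies between $(1-k_{\max}/n)P_n(A)$ and $P_n(A)$, and also between $e^{-\epsilon}P_{n-1}(A)$ and $P_{n-1}(A)$. This again gives $\epsilon$-DP.

### A.2 Consequences: Sections 2.1 and 2.2

**Proof of Theorem 2.3.** The bound $P_n(s)\le e^{\epsilon}P_{n-1}(s)$ above used only $n\ge n_0$, so it holds for every state. The bound $P_{n-1}(s)\le e^{\epsilon}P_n(s)$ holds for $s\notin\Omega'$. Hence, for every $A\subseteq\Omega$,
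$$P_n(A)\le e^{\epsilon}P_{n-1}(A),\qquad P_{n-1}(A)\le e^{\epsilon}P_n(A)+\delta_{n-1}.$$

For the tail bound, write $k=k_{\max}$ and let $m>k$. Sum the left inequality of (2), at cardinality $m$, over $s\in\Omega'$. Since $1-\pi(s)<e^{-\epsilon}$ on $\Omega'$,
$$\delta_m\le\frac{m}{m-k}\,e^{-\epsilon}\,\delta_{m-1}.$$
The claim follows by induction from $\delta_k\le1$, because $\frac{m}{m-k}\binom{m-1}{k}=\binom mk$. ∎

**Proof of Lemma 2.4.** We condense the argument of [5]. Fix $h$ and $\mathcal D$, and let $\mathcal K$ be the set of items whose removal changes the sketch. Suppose that two subsets $\Lambda,\Lambda'\subseteq\mathcal K$ have the same sketch and that $x\in\Lambda\setminus\Lambda'$. Inserting all of $\mathcal D_{-x}$ into this common state gives both $S(\mathcal D)$ and $S(\mathcal D_{-x})$, contradicting $x\in\mathcal K$. So distinct subsets of $\mathcal K$ have distinct sketches, and $2^{K}\le2^b$. ∎

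**Proof of Corollary 2.5.** Regard the two hashes of an item as a single hash value. The down-sampled sketch then satisfies Definition 1.2. A fresh item can change it only if the item is kept, so $\pi(s)\le\pi_0$. An item's removal changes it only if that item is kept and its removal changes the base sketch of the kept items, so $k_{\max}$ remains a valid bound. Theorem 2.2 now gives the first claim.

If two neighbors have different cardinalities, then with phantoms the larger has at least $v+1\ge n_0$ distinct items. This gives the second claim. ∎

## B Proof for Section 3

**Proof of Theorem 3.1.** For the all-zero state, $P_n(\mathbf 0)/P_{n-1}(\mathbf 0)=1-p$. This is less than $e^{-\epsilon}$ when $p>\pi_0$, proving case 1.

For case 2, first suppose $n\le k$. A state with exactly $n$ bits set has positive probability with $n$ items and zero probability with $n-1$, so privacy fails.

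Now suppose $k<n<k/\pi_0$. The all-one state requires at least $k$ items to set a bit, and the probability that more than $k$ do so is $O(p^{k+1})$. Thus, for fixed $m\ge k$ and $p\to0$,
$$P_m(\mathbf 1)=\binom mk\,k!\,\Bigl(\frac pk\Bigr)^k+O(p^{k+1}).$$
It follows that $P_n(\mathbf 1)/P_{n-1}(\mathbf 1)\to n/(n-k)$. This limit exceeds $e^{\epsilon}$ because $k/n>\pi_0$. ∎
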